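\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{ques}{Question}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Multiple Borsuk numbers of plane sets]{A short proof of the formula for the multiple Borsuk numbers of plane sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{$k$-fold Borsuk number} of a bounded set is the least number of sets of smaller diameter needed to cover each of its points $k$ times. Hujter and L\'angi determined these numbers for all sets in the Euclidean plane. We give a short proof of their result, based on one covering construction and the triangle inequality. It requires neither the extension of covers nor Boltyanskii's theory of unique completions. We also give a short proof of their theorem on finite sets in $3$-space, in the stronger form that they posed as a problem.
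\end{abstract}

\maketitle

\section{Introduction}

The following question goes back to a 1933 paper of Borsuk \cite{B33}.

\begin{ques}[Borsuk]
Can every set of diameter $d>0$ in $\R^n$ be split into $n+1$ parts, each of diameter less than $d$?
\end{ques}

The answer is affirmative for $n\leq 3$ and, as Kahn and Kalai \cite{KK93} showed, negative for large $n$. The least number of parts needed for a given set $S$ is its \emph{Borsuk number} $a(S)$. In the plane, Boltyanskii \cite{B70} proved that $a(S)=3$ if only one convex body of constant width $d$ contains $S$, and that $a(S)=2$ otherwise. Hujter and L\'angi \cite{HL14} introduced a version of this number for multiple covers.

\begin{defn}
Let $S\subset\R^n$ have diameter $d>0$, and call a set \emph{small} if its diameter is less than $d$. The \emph{$k$-fold Borsuk number} $a_k(S)$ is the least $m$ for which there are small sets $Q_1,\ldots,Q_m$, not necessarily distinct, such that each point of $S$ lies in at least $k$ of them.
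\end{defn}

Their main result \cite[Theorems 2 and 3]{HL14} gives $a_k(S)$ for every plane set $S$ and every $k$. L\'angi and Nasz\'odi \cite{LN17} later gave another proof, which applies to a class of normed planes. We follow the numbering of the arXiv versions of both papers.

Our aim is a simpler proof of this result, which we present, and compare with the earlier ones, in Section~\ref{sec:planar}. In Section~\ref{sec:3D} we reprove and strengthen the principal theorem of \cite{HL14} on finite sets in $\R^3$. Section~\ref{sec:remark} contains a remark on Boltyanskii's theorem.

Throughout, $d=1$, and a \emph{diameter} of $S$ is a segment $[p,q]$ of length one with $p,q\in S$. The closures of the members of a finite $k$-fold cover of $S$ cover the closure of $S$ $k$-fold, so we assume that $S$ is compact. A compact subset of $S$ is small exactly if no two of its points are at distance one.

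We need one observation, which is \cite[Remark 2]{HL14}, here with a shorter proof.

\begin{rem}\label{rem:2k}
For each $k\geq 1$ we have $a_k(S)\geq 2k$, with equality if and only if $a(S)=2$.
\end{rem}

\begin{proof}
No small set contains both ends of a diameter, so $a_k(S)\geq 2k$. If two small sets cover $S$, then $k$ copies of each give equality. Conversely, let the small sets $Q_1,\ldots,Q_{2k}$ cover $S$ $k$-fold. Each point of $S\setminus Q_1$ lies in $k$ of the other $2k-1$ sets, so any two such points lie in a common $Q_i$. Hence $\diam(S\setminus Q_1)\leq\max_i\diam Q_i<1$, and $a(S)=2$.
\end{proof}

\section{Plane sets}\label{sec:planar}

Every plane set of diameter one lies in a convex body $C$ of constant width one. We use the following textbook facts about such a body (cf.\ \cite{BF34} or \cite{YB61}).

\begin{itemize}
\item $C$ is strictly convex and has diameter one. Any two parallel supporting lines touch it at the ends of a diameter, and the ends of the diameters of $C$ are exactly the points of its boundary $\bd C$.
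\item $C$ is called a \emph{Reuleaux polygon} if $\bd C$ consists of finitely many arcs of unit circles or, equivalently, is covered by finitely many unit circles. The maximal such arcs are its \emph{sides}, and their number is odd, say $2s+1\geq 3$. If $v_0,\ldots,v_{2s}$ are the vertices in counterclockwise order, indexed modulo $2s+1$, then $v_i$ is the center of the side from $v_{i+s}$ to $v_{i+s+1}$.
\end{itemize}

The next statement contains both Theorem 2 and Theorem 3 of \cite{HL14}.

\begin{thm}[Hujter and L\'angi]\label{thm:planar}
Let $S\subset\R^2$ have diameter one, let $C\supseteq S$ be any plane convex body of constant width one, and let $k\geq 1$. If $a(S)=2$, then $a_k(S)=2k$. If $a(S)>2$, which is always so for $S=C$, then
\[
a_k(S)=a_k(C)=
\begin{cases}
2k+\lceil k/s\rceil & \text{if $C$ is a Reuleaux polygon with $2s+1$ sides,}\\
2k+1 & \text{if $C$ is not a Reuleaux polygon.}
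\end{cases}
\]
\end{thm}

For distinct $p,q\in\bd C$, let $\Gamma(p,q)$ be the open arc of $\bd C$ running counterclockwise from $p$ to $q$. Fix an interior point $o$ of $C$, and define the \emph{sector} $\Sigma[p,q]$ as the union of the segments joining $o$ to the points of the corresponding closed arc. This set is compact, and it meets $\bd C$ exactly in that closed arc.

The proof rests on two lemmas. The first is a form of the classical fact that any two diameters of a plane set meet (cf.\ \cite{HP34}).

\begin{lem}\label{lem:cross}
If $[p,q]$ is a diameter of $C$, then no diameter of $C$ has both ends in $\Gamma(p,q)$. Hence every compact set $X\subseteq C$ with $X\cap\bd C\subseteq\Gamma(p,q)$ is small.
\end{lem}

\begin{proof}
Such a diameter and $[p,q]$ would be opposite sides of a convex quadrilateral inscribed in $C$. By the triangle inequality, its two diagonals would have total length greater than two, contrary to $\diam C=1$.
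\end{proof}

We call a family of diameters \emph{independent} if no two of them share an end.

\begin{lem}\label{lem:cover}
If $C$ has $2s+1$ independent diameters, where $s\geq 1$, then $a_k(C)\leq 2k+\lceil k/s\rceil$ for every $k$.
\end{lem}

\begin{proof}
Label the ends of these diameters $y_j$ in counterclockwise order, with $j$ taken modulo $4s+2$. By Lemma~\ref{lem:cross}, each of the diameters separates the two ends of every other one. Thus it has $2s$ ends on either side, and so $[y_j,y_{j+2s+1}]$ is a diameter for every $j$.

Choose points $z_j\in\Gamma(y_j,y_{j+1})$. They divide $C$ into the $4s+2$ sectors $\Sigma[z_j,z_{j+1}]$. The union $\Sigma[z_j,z_{j+2s}]$ of $2s$ consecutive sectors meets $\bd C$ within $\Gamma(y_j,y_{j+2s+1})$, so it is small by Lemma~\ref{lem:cross}. Place $m$ such unions around $C$, each starting where the previous one ends. They cover every sector at least $k$ times provided that $2sm\geq k(4s+2)$, that is, $m\geq 2k+k/s$.
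\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Suppose that two small sets, which we may take to be closed, cover $C$. Neither contains $\bd C$, and $\bd C$ is connected, so some $p\in\bd C$ lies in both. The other end of a diameter starting at $p$ then lies in neither, a contradiction. Hence $a(C)>2$.

By Remark~\ref{rem:2k}, it remains to treat sets with $a(S)>2$, and for these
\begin{equation}\label{eq:squeeze}
2k+1\leq a_k(S)\leq a_k(C).
\end{equation}

\emph{Case 1: $C$ is not a Reuleaux polygon.} Given finitely many independent diameters, take a point $x\in\bd C$ lying on none of the unit circles centered at their ends, and take a diameter $[x,y]$. Every old end lies on one of these circles, so $x$ is not an old end. Neither is $y$, because $|x-y|=1$. Thus the family can always be enlarged, and $C$ has $2k+1$ independent diameters. Lemma~\ref{lem:cover} with $s=k$ gives $a_k(C)\leq 2k+1$, so equality holds throughout \eqref{eq:squeeze}.

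\emph{Case 2: $C$ is a Reuleaux polygon with vertices $v_0,\ldots,v_{2s}$.} Let $w_i$ be the midpoint of the side with center $v_i$. The diameters $[v_i,w_i]$ are independent, so $a_k(C)\leq 2k+\lceil k/s\rceil$ by Lemma~\ref{lem:cover}.

Every vertex belongs to $S$. Indeed, suppose that, say, $v_0\notin S$. Then the compact sets $S\cap\Sigma[v_0,w_0]$ and $S\cap\Sigma[w_0,v_0]$ meet $\bd C$ within $\Gamma(v_0,v_{s+1})$ and $\Gamma(v_s,v_0)$, respectively. They cover $S$, and both are small by Lemma~\ref{lem:cross}, contrary to $a(S)>2$.

A small set containing $v_i$ misses $v_{i+s}$, so it contains at most half of the vertices, and thus at most $s$ of them. Each of the $2s+1$ vertices must be covered $k$ times, whence $s\,a_k(S)\geq k(2s+1)$. Therefore $a_k(S)\geq 2k+\lceil k/s\rceil\geq a_k(C)$, and \eqref{eq:squeeze} completes the proof.
\end{proof}

We now compare this argument with the earlier ones. Covering the boundary by consecutive arcs, and bounding $a_k(C)$ from below by means of the vertices, are ideas of \cite{HL14} and \cite{LN17}. A greedy choice of diameters, and the diameters joining the vertices to the opposite sides, both appear in \cite{LN17}. Cutting a set in two across all its diameters is also a known device; see \cite{CS23} and the work of Ko{\l}odziejczyk discussed there. The simplification lies in two places.

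First, both earlier proofs obtain $a_k(S)=a_k(C)$ by extending an arbitrary cover of $S$ to $C$. This requires the uniqueness of $C$ and information about $(\bd C)\setminus S$. The latter comes from a lemma of Boltyanskii in \cite{HL14}, and from Moreno's criterion for unique completion together with a lens cutting condition in \cite[Theorem 1]{LN17}. The extension property is of independent interest, but the formula does not need it. Above, the lower bound for $S$ meets the upper bound for $C$, and we only had to check that $S$ contains the vertices in Case~2.

Second, both earlier proofs construct separate covers for Reuleaux polygons and for other bodies, and cut the boundary \emph{at} the ends of suitable diameters. In Case~1 these diameters must be chosen with care. This is done in \cite{HL14} by a case analysis of the Gauss map, and in \cite{LN17} by Lassak's monotonicity lemma, which serves to exclude all further unit distances between the ends. Cutting \emph{between} the ends makes any independent family suitable, and so Lemma~\ref{lem:cover} is sharp in both cases.

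\section{Finite point sets in Euclidean $3$-space}\label{sec:3D}

The \emph{diameter graph} $G_S$ of a finite set $S$ has the points of $S$ as vertices and the diameters of $S$ as edges. A \emph{$k$-fold coloring} of a graph gives each vertex $k$ colors, so that adjacent vertices have no color in common. Thus $a_k(S)$ is the least number of colors in a $k$-fold coloring of $G_S$.

Hujter and L\'angi \cite[Theorem 5]{HL14} proved that if $S\subset\R^3$ is finite and $G_S$ has no triangle, then $a_k(S)<4k$ for some $k$. They used Dol'nikov's theorem \cite{D00} that any two odd cycles of $G_S$ meet, and a special multiple coloring of a shortest odd cycle. They asked \cite[Problem 1]{HL14} whether it is enough to exclude $K_4$. The answer is affirmative.

\begin{thm}\label{thm:finite}
Let $S\subset\R^3$ consist of $N\geq 2$ points. If $G_S$ does not contain $K_4$, then $a_k(S)\leq 4k-1$ for $k=2^{N-1}$.
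\end{thm}

The only geometric input is the theorem of Gr\"unbaum \cite{G56}, Heppes \cite{H56} and Straszewicz \cite{S57} that a set of $t\geq 2$ points in $\R^3$ has at most $2t-2$ diameters. The rest is a lemma on graphs, for which we claim no novelty. Strict fractional bounds of this kind go back to Hilton, Rado and Scott \cite{HRS73}, and for degenerate graphs to Gimbel, K\"undgen, Li and Thomassen \cite{GKLT19}.

\begin{lem}\label{lem:graph}
Let $G$ be a $K_4$-free graph on $N\geq 1$ vertices, in which every nonempty induced subgraph has a vertex of degree at most three. Then, for $k=2^{N-1}$, the graph $G$ has a $k$-fold coloring with at most $4k-1$ colors.
\end{lem}

\begin{proof}
The case $N=1$ is trivial. For $N>1$, let $v$ have degree at most three. By induction, $G-v$ has a $(k/2)$-fold coloring from a set of $2k-1$ colors. Splitting each color into two gives a $k$-fold coloring from $4k-2$ colors. Introduce one new color. If $v$ has three neighbors, then two of them are nonadjacent, and at each of these two we replace one old color by the new one. Now, whatever the degree of $v$, its neighbors carry at most $3k-1$ colors altogether. This leaves at least $k$ of the $4k-1$ colors for $v$.
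\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
An induced subgraph of $G_S$ on $t\geq 1$ vertices either has no edges or is the diameter graph of its vertex set. So it has fewer than $2t$ edges, and hence a vertex of degree at most three. Thus Lemma~\ref{lem:graph} applies to $G_S$.
\end{proof}

For triangle-free diameter graphs, the longer argument in \cite{HL14} yields a smaller value of $k$.

\section{A remark on Boltyanskii's theorem}\label{sec:remark}

In \cite[Theorem 2]{HL14}, the body $C$ is introduced as the \emph{unique} body of constant width containing $S$, on the strength of Boltyanskii's theorem. We did not use uniqueness, but it also follows from Lemma~\ref{lem:cross}, by way of the supporting line property of Boltyanskii and Soltan \cite{BS77}.

\begin{rem}
If $S\subset\R^2$ has diameter one and $a(S)>2$, then only one convex body of constant width one contains $S$.
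\end{rem}

\begin{proof}
Let $C_1$ and $C_2$ be such bodies. Then $C=\frac12(C_1+C_2)$ is one as well. For a unit vector $u$, let $[p,q]$ be the diameter of $C$ whose ends have outer normals $u$ and $-u$. If $p,q\notin S$, then $S\cap\Sigma[p,q]$ and $S\cap\Sigma[q,p]$ are small by Lemma~\ref{lem:cross}, which is impossible. Hence the support functions $h_S$ and $h_C$ agree at $u$ or at $-u$. Since $h_C=\frac12(h_{C_1}+h_{C_2})$ and $h_{C_i}\geq h_S$, the functions $h_{C_1}$ and $h_{C_2}$ agree there too. As $h_{C_i}(u)+h_{C_i}(-u)=1$, they agree at $u$ in either case. Thus $C_1=C_2$.
\end{proof}

\end{document}
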